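\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

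\begin{document}

\title[Sharp interface limit with high-dimensional wells]
{A Short Proof of the Sharp Interface Limit for the Parabolic
Ginzburg--Landau Equation with High-Dimensional Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.~Liu (Comm. Pure Appl. Math.,
78:1199--1247, 2025) on parabolic Ginzburg--Landau systems whose potential
vanishes on two closed manifolds. It asserts that well-prepared solutions
converge to harmonic heat flows on both sides of a smooth mean curvature flow,
and that the two traces form a minimal pair. We obtain the modulated energy
inequality by completing one square, and the minimal pair condition by
integrating a pointwise bound on the speed of the solution along normal
segments. Level sets, $SBV$ compactness and the theory of minimal connections
are not needed.
\end{abstract}

\maketitle

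\section{Introduction}

Rubinstein--Sternberg--Keller \cite{RSK1,RSK2} studied the competition between
a fast reaction and a slow diffusion through the system
\begin{equation}\label{GL}
\p_t\uu_\e=\Delta\uu_\e-\e^{-2}\p F(\uu_\e)\qquad\text{in }\O\times(0,T).
\end{equation}
The unknown $\uu_\e$ takes values in $\R^n$, the set $\O\subset\R^d$ is a bounded
$C^1$ domain, and the potential $F\geq0$ vanishes on two disjoint manifolds
$\mm_\pm$. Formal expansions predict that, as $\e\downarrow0$, an interface moves
by mean curvature flow (MCF) and separates two harmonic heat flows with targets
$\mm_\pm$. For energy minimizers, Lin--Pan--Wang \cite{LPW} justified the static
version of this picture. They also found that the two traces on the interface
realize the distance between the wells, which is called the \emph{minimal pair
condition}. The dynamical statement was proved by Liu \cite{Liu}, and our
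purpose is to give a simpler proof of that theorem.

For the scalar equation, convergence to MCF is known globally in time by
Evans--Soner--Souganidis \cite{ESS} and Ilmanen \cite{Ilm}. For wells of positive
dimension, apart from the radial case of Bronsard--Stoth \cite{BS}, two methods
have been used. The first one, going back to de Mottoni--Schatzman \cite{dMS},
combines matched expansions with spectral estimates and requires a smooth
solution of the whole limit system; see Fei--Lin--Wang--Zhang \cite{FLWZ} and
Dong--Wang \cite{DW}. The second one is the modulated energy method of
Fischer--Laux--Simon \cite{FLS}, which only requires a smooth interface. It was
carried over to systems by Laux--Liu \cite{LL} and Fischer--Marveggio \cite{FM}.
It underlies \cite{Liu}, the later works of X.~Wang on Robin boundary conditions
\cite{W1} and on the matrix-valued equation \cite{W2}, and the present paper.

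We now recall the setting of \cite{Liu}. Let $\mm_\pm\subset\R^n$ be disjoint,
smooth, closed and connected submanifolds at distance $\dist_\mm$ from each
other. Put $\mm=\mm_+\cup\mm_-$, and let $\dd_\mm$, $\dd_{\mm_\pm}$ be the
distance functions to these sets. The potential is smooth, vanishes exactly on
$\mm$, and has the form
\begin{equation}\label{potential}
F=f(\dd_\mm^2),\qquad f(s)=s\ \text{ for }s\leq\delta_0^2,\qquad
f(s)=2\delta_0^2\ \text{ for }s\geq2\delta_0^2,
\end{equation}
with $f\in C^2$. We supplement \eqref{GL} with the conditions
\begin{equation}\label{data}
\uu_\e(\cdot,0)=\uu_\e^{in},\qquad \uu_\e=\mathbf g\ \text{ on }\p\O\times(0,T),
\end{equation}
where $\mathbf g:\overline\O\to\mm_-$ is smooth,
$\uu_\e^{in}\in\mathbf g+H^1_0(\O;\R^n)$ and $0<\e\leq1$.

Let $\Sigma=\{\Sigma_t\}_{t\in[0,T]}$ be a smooth family of closed hypersurfaces
in $\O$, with inner region $\O_t^+$ and outer region $\O_t^-$. The signed
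distance $\dd_\Sigma(\cdot,t)$ to $\Sigma_t$ is taken positive in $\O_t^+$. The
number $\delta_0$ is so small that the nearest point projection $P_\mm$ is smooth
on $\{\dd_\mm<2\delta_0\}$, that $\dd_\Sigma$ is smooth on
$\{|\dd_\Sigma|<4\delta_0\}$, and that $\dist(\Sigma_t,\p\O)\geq4\delta_0$.
The normal of $\Sigma_t$ is extended by
\begin{equation}\label{xi}
\bxi=\phi(\dd_\Sigma/\delta_0)\nabla\dd_\Sigma .
\end{equation}
Here $\phi$ is smooth, even, decreasing on $[0,1]$ and zero outside $(-1,1)$,
and $1-4s^2\leq\phi(s)\leq1-s^2/2$ for $|s|\leq1/2$. The surface tension is
$c_F=2\int_0^{\dist_\mm/2}\sqrt{2f(\lambda^2)}\,d\lambda$, and the quasi-distance
is
\begin{equation}\label{dF}
\dd_F(\uu)=
\begin{cases}
\int_0^{\dd_{\mm_-}(\uu)}\sqrt{2f(\lambda^2)}\,d\lambda
 &\text{if }\dd_{\mm_-}(\uu)\leq\frac12\dist_\mm,\\[2pt]
\frac12c_F&\text{if }\dd_\mm(\uu)>\frac12\dist_\mm,\\[2pt]
c_F-\int_0^{\dd_{\mm_+}(\uu)}\sqrt{2f(\lambda^2)}\,d\lambda
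 &\text{if }\dd_{\mm_+}(\uu)\leq\frac12\dist_\mm .
\end{cases}
\end{equation}
Set $\psi_\e=\dd_F\circ\uu_\e$, $\chi=\1_{\O_t^+}-\1_{\O_t^-}$ and
$\eta=\max\{-\delta_0,\min\{\dd_\Sigma,\delta_0\}\}$. The modulated energy and
the bulk error are
\begin{align}
E_\e[\uu_\e|\Sigma](t)&=\int_\O\Big(\frac\e2|\nabla\uu_\e|^2+\frac1\e F(\uu_\e)
 -\bxi\cdot\nabla\psi_\e\Big)dx,\label{E}\\
B[\uu_\e|\Sigma](t)&=\int_\O\big(c_F\chi-c_F+2(\psi_\e-c_F)^-\big)\eta\,dx
 +\int_\O(\psi_\e-c_F)^+|\eta|\,dx.\label{B}
\end{align}

\begin{theorem}[{Liu \cite[Theorem 1.1]{Liu}}]\label{main}
Let $\Sigma$ be a mean curvature flow on $[0,T]$, and let $\uu_\e$ solve
\eqref{GL}, \eqref{data}. Suppose that, with $C_1$ independent of $\e$,
\begin{equation}\label{initial}
\e\|\uu_\e^{in}\|_{L^\infty}+B[\uu_\e|\Sigma](0)+E_\e[\uu_\e|\Sigma](0)\leq C_1\e .
\end{equation}
Then, with $C_2$ independent of $\e$, we have for all $t\in[0,T]$
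\begin{subequations}
\begin{align}
E_\e[\uu_\e|\Sigma](t)&\leq C_2\e,\label{mainE}\\
B[\uu_\e|\Sigma](t)&\leq C_2\e,\label{mainB}\\
\int_\O|\psi_\e-c_F\1_{\O_t^+}|\,dx&\leq C_2\e^{1/2}.\label{mainL1}
\end{align}
\end{subequations}
Along a subsequence $\e_k\downarrow0$,
\begin{equation}\label{mainconv}
\uu_{\e_k}\rightharpoonup\uu^\pm\quad\text{weakly in }L^2(0,T;H^1_{loc}(\O_t^\pm)).
\end{equation}
The limits are weak harmonic heat flows into $\mm_\pm$, with
\begin{equation}\label{mainreg}
\uu^\pm\in L^\infty(0,T;H^1(\O_t^\pm;\mm_\pm)),\qquad
\p_t\uu^\pm\in L^2(0,T;L^2(\O_t^\pm)).
\end{equation}
At every time $t\in(0,T)$ their traces satisfy
\begin{equation}\label{mainpair}
|\uu^+-\uu^-|=\dist_\mm\qquad\mathcal H^{d-1}\text{-a.e. on }\Sigma_t .
\end{equation}
\end{theorem}

Let us comment on the statement. A weak harmonic heat flow is an $\mm$-valued
$H^1_{loc}$ map which solves
\begin{equation}\label{HMF}
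\p_t\uu-\Delta\uu=A(\uu)(\nabla\uu,\nabla\uu)
\end{equation}
in the sense of distributions, where $A$ is the second fundamental form of $\mm$.
In \cite{Liu} the time derivative in \eqref{mainreg} is only claimed to be
locally square integrable; the bound up to the interface comes at no cost. The
existence of data satisfying \eqref{initial} is a separate result,
\cite[Theorem 1.2]{Liu}, which we neither use nor reprove.

Our proof differs from the one in \cite{Liu} in each of its three main steps.

\emph{The modulated energy inequality.} The computation in \cite{LL,Liu}
involves a diffuse normal, a diffuse mean curvature and a projection of
$\nabla\uu_\e$, and its error terms are handled by five coercivity estimates.
We work with the single matrix
$\GG=\nabla\uu_\e-\e^{-1}\p\dd_F(\uu_\e)\otimes\bxi$, which arises from
completing the square in \eqref{E}, and we differentiate along the motion of the
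interface. The outcome is the short identity \eqref{identity}.

\emph{Regularity up to the interface.} In \cite{Liu,W1} one selects level sets
of $\psi_\e$ with controlled perimeter and applies the compactness theorem for
$SBV$. We note instead that $\nabla\uu_\e$ and $\GG$ have the same part tangent
to $\mm$. Weak lower semicontinuity of the $L^2$ norm then suffices.

\emph{The minimal pair condition.} In \cite{Liu,W1} this is proved by
contradiction, from an energy gap for curves joining a non-minimal pair in the
degenerate metric defined by $F$. We estimate a Euclidean length directly. By the
pointwise inequality \eqref{speed}, the image under $\uu_\e$ of a normal segment
of length $2r$ has length at most $\dist_\mm$, up to an error of order $r^{1/2}$
in $L^2(\Sigma_t)$, uniformly in $\e$.

Several ideas are inherited. The Gr\"onwall scheme for $E_\e$ and $B$, with its
extended velocity field and its use of the stress tensor, is due to \cite{FLS}
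and was adapted in \cite{LL,Liu}. Completing the square is the classical device
of Bogomol'nyi \cite{Bog} and Modica--Mortola \cite{MM}. For wells with a
symmetry group, commutators play the role of our tangential part in
\cite{LL,W2}, where the quasi-distance is also mollified. Normal segments are
used in \cite{Liu}, and \eqref{speed} is a quantitative form of the fact that
minimal orbits are straight \cite[Theorem 2.1]{LPW}. No result of these papers is
used below. As in \cite{Liu}, the bulk equation \eqref{HMF} comes from the
compactness theorem of Chen--Struwe \cite{CS}, which does not involve the
interface.

Section \ref{sec pre} contains the pointwise inequalities and the modulated
energy inequality. Section \ref{sec bulk} derives the rates and the limit maps.
Section \ref{sec proof} establishes \eqref{mainpair} and concludes the proof.
Since we need the theorem of Chen--Struwe in an interior form, Appendix
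\ref{appendix} writes out their argument in that form. A reader who is content
to quote it, as is done in \cite{Liu}, may omit the appendix.

The following conventions are in force.
\begin{itemize}
\item $C$ denotes constants independent of $\e$ and $t$.
\item $\nabla$ is the gradient in $x$, and $\p F$ is the gradient of $F$ in $\R^n$.
\item Repeated indices $i,j$ are summed from $1$ to $d$.
\item $a^\pm=\max\{\pm a,0\}$ for a real number $a$.
\item $\int$ without a domain stands for $\int_\O\,dx$.
\end{itemize}

\section{Preliminaries}\label{sec pre}

We fix $\zeta\in C_c^\infty((-2\delta_0,2\delta_0);[0,1])$ with $\zeta=1$ on
$[-\delta_0,\delta_0]$.

\subsection{Quasi-distance function}
Both $F$ and $\dd_F$ are functions of one scalar coordinate,
\begin{equation}\label{rho}
\rho=\max\big\{\min\{\dd_{\mm_-},\tfrac12\dist_\mm\},\ \dist_\mm-\dd_{\mm_+}\big\}.
\end{equation}
This function is $1$-Lipschitz, and $0\leq\rho\leq\dist_\mm$. Because
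$\dd_{\mm_-}+\dd_{\mm_+}\geq\dist_\mm$, it equals $\dd_{\mm_-}$,
$\frac12\dist_\mm$ and $\dist_\mm-\dd_{\mm_+}$ in the three cases of \eqref{dF}.
The midpoint of a shortest segment between the wells has two nearest points in
$\mm$, so $\dist_\mm\geq4\delta_0$. Hence \eqref{potential} and \eqref{dF} give
\begin{equation}\label{W}
F=W\circ\rho,\qquad \dd_F=\int_0^\rho\sqrt{2W(\lambda)}\,d\lambda,\qquad
W(\lambda):=f\big(\min\{\lambda,\dist_\mm-\lambda\}^2\big).
\end{equation}
In particular $\dd_F$ is Lipschitz and $0\leq\dd_F\leq c_F$. The value $0$ is
taken exactly on $\mm_-$, and the value $c_F$ exactly on $\mm_+$.

For $\dd_\mm(\uu)<2\delta_0$, let $\Pi(\uu)$ be $\zeta(\dd_\mm(\uu))$ times the
orthogonal projection onto the tangent space of $\mm$ at $P_\mm\uu$. Put $\Pi=0$
elsewhere. Then $\Pi$ is smooth on $\R^n$ and has operator norm at most $1$.

\begin{lemma}\label{lem chain}
Let $U$ be a bounded open subset of a Euclidean space, and let
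$\vv\in H^1(U;\R^n)$. There is a measurable $\bnu:U\to\R^n$ with $|\bnu|\leq1$ and
$\Pi(\vv)\bnu=0$ such that, a.e. in $U$ and for each partial derivative
$\p_\alpha$,
\begin{equation}\label{chain}
\p_\alpha(\rho\circ\vv)=\bnu\cdot\p_\alpha\vv,\qquad
\p_\alpha(\dd_F\circ\vv)=\sqrt{2F(\vv)}\;\bnu\cdot\p_\alpha\vv .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_k\to\rho$ be mollifications. As $|\p\rho_k|\leq1$, a subsequence of
$\p\rho_k(\vv)$ has a weak-star limit $\bnu$ in $L^\infty(U)$, with $|\bnu|\leq1$.
Passing to the limit in the chain rule for $\rho_k\circ\vv$ gives the first
formula, and \eqref{W} then gives the second. On $\{0<\dd_\mm<2\delta_0\}$ the
function $\rho$ is smooth, and $\p\rho(\uu)$ is parallel to the normal vector
$\uu-P_\mm\uu$. Thus $\Pi\,\p\rho_k\to0$ pointwise in $\R^n\setminus\mm$, and
$\Pi(\vv)\bnu=0$ a.e. on $\{\vv\notin\mm\}$. On $\{\vv\in\mm\}$ the function
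$\rho\circ\vv$ takes only two values, so its gradient vanishes a.e. there. We may
therefore redefine $\bnu=0$ on this set.
\end{proof}

\subsection{Geometry of interfaces}
We extend the velocity of $\Sigma_t$ and define a material derivative by
\[
\HH=-\zeta(\dd_\Sigma)\,\p_t\dd_\Sigma\,\nabla\dd_\Sigma,\qquad
D_t=\p_t+\HH\cdot\nabla .
\]
The fields $\bxi$ and $\HH$ are smooth and compactly supported in $\O$. For smooth
$h$ we have
\begin{equation}\label{transport}
\frac d{dt}\int h=\int\big(D_th+h\div\HH\big),\qquad
D_t\p_jh=\p_jD_th-\p_jH_i\,\p_ih .
\end{equation}

\begin{lemma}\label{lem geo}
We have $D_t\eta=0$ a.e., and
\begin{equation}\label{geo}
D_t\xi_j=-\p_jH_i\,\xi_i,\qquad(\bxi\cdot\nabla)\HH=0,\qquad
|\div\bxi+\HH\cdot\bxi|\leq C|\eta| .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla\dd_\Sigma|=1$, we have $D_t\dd_\Sigma=0$ on
$\{|\dd_\Sigma|\leq\delta_0\}$. Hence $D_t$ annihilates both $\eta$ and
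$h=\int_0^{\dd_\Sigma}\phi(s/\delta_0)\,ds$. As $\bxi=\nabla h$, the first identity
follows from \eqref{transport}. Differentiating $|\nabla\dd_\Sigma|^2=1$ shows that
$\nabla\dd_\Sigma\cdot\nabla$ annihilates $\nabla\dd_\Sigma$ and $\p_t\dd_\Sigma$,
which gives the second. Finally,
\[
\div\bxi+\HH\cdot\bxi=\delta_0^{-1}\phi'(\dd_\Sigma/\delta_0)
+\phi(\dd_\Sigma/\delta_0)(\Delta\dd_\Sigma-\p_t\dd_\Sigma).
\]
This smooth function vanishes on $\Sigma_t$, because $\phi'(0)=0$ and MCF means
that $\p_t\dd_\Sigma=\Delta\dd_\Sigma$ on $\Sigma_t$.
\end{proof}

\subsection{Modulated energy method}
In this subsection we write $\uu,\psi$ for $\uu_\e,\psi_\e$. Since $\p F$ is smooth
with compact support, standard semilinear theory shows that $\uu$ belongs to
$C([0,T];H^1(\O))\cap H^1(0,T;L^2(\O))$, is smooth in $\O\times(0,T)$, and satisfies
\begin{equation}\label{energy}
\frac d{dt}\int e=-\int|\p_t\uu|^2,\qquad e:=\tfrac12|\nabla\uu|^2+\e^{-2}F(\uu).
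\end{equation}
Let $X\in C_c^\infty(\O;\R^d)$. Multiplying \eqref{GL} by $(X\cdot\nabla)\uu$ and
integrating by parts gives the stress identity
\begin{equation}\label{stress}
\int\p_t\uu\cdot(X\cdot\nabla)\uu=\int\big(e\div X-\p_jX_i\,\p_i\uu\cdot\p_j\uu\big).
\end{equation}

Lemma \ref{lem chain} applies to $\uu$ on $\O\times(0,T)$, and also to
$\uu(\cdot,t)$ on $\O$ for any given $t$. With $\bnu$ obtained in either way, put
\[
\sigma=\e^{-1}\sqrt{2F(\uu)},\qquad\qq=\sigma\bnu,\qquad
\GG_i=\p_i\uu-\xi_i\qq,\qquad\EE=e-\e^{-1}\bxi\cdot\nabla\psi .
\]
Thus $|\qq|\leq\sigma$, $\p_\alpha\psi=\e\,\qq\cdot\p_\alpha\uu$ and
$\int\EE=\e^{-1}E_\e[\uu|\Sigma]$. We write $\GG=(\GG_1,\dots,\GG_d)$, and
$\nn=\nabla\dd_\Sigma$ near $\Sigma_t$.

\begin{lemma}\label{lem point}
The following inequalities hold a.e. in $\O\times(0,T)$, respectively a.e. in $\O$
at the given time:
\begin{subequations}
\begin{align}
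|\Pi(\uu)\nabla\uu|^2\leq|\GG|^2&\leq2\EE,\label{square}\\
\eta^2\big(|\nabla\uu|^2+\sigma^2\big)&\leq C\EE,\label{weight}\\
|\p_\nn\uu|&\leq\p_\nn(\rho\circ\uu)+\sqrt{8\EE}
 \qquad\text{where }|\dd_\Sigma|<\delta_0.\label{speed}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Expanding $|\GG|^2$ we find $2\EE=|\GG|^2+\sigma^2-|\bxi|^2|\qq|^2\geq|\GG|^2$.
Moreover $\Pi(\uu)\p_i\uu=\Pi(\uu)\GG_i$, so \eqref{square} holds. Next,
$\e^{-1}|\nabla\psi|\leq\sigma|\nabla\uu|\leq e$ implies $\EE\geq(1-|\bxi|)e$, and
$1-|\bxi|\geq\eta^2/(8\delta_0^2)$ by the choice of $\phi$. This proves
\eqref{weight}.

For \eqref{speed}, let $a=|\p_\nn\uu|$ and $b=\p_\nn(\rho\circ\uu)$. By
\eqref{chain} we have $|b|\leq a$ and
\[
2\EE\geq a^2+\sigma^2-2|\bxi|\sigma b\geq a^2-(b^+)^2 .
\]
If $b\geq0$, the right side is $(a-b)(a+b)\geq(a-b)^2$. If $b<0$, it is
$a^2\geq\frac14(a-b)^2$. In both cases $(a-b)^2\leq8\EE$.
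\end{proof}

\begin{prop}\label{prop gronwall}
Let $\ww=D_t\uu$. The function $t\mapsto\int\EE$ is absolutely continuous on
$[0,T]$, and
\begin{equation}\label{gronwall}
\frac d{dt}\int\EE+\frac12\int|\ww|^2\leq C\int\EE\qquad\text{for a.e. }t.
\end{equation}
\end{prop}

\begin{proof}
We use the space-time choice of $\bnu$, so that $D_t\psi=\e\,\qq\cdot\ww$. From
\eqref{energy}, and \eqref{stress} with $X=\HH$,
\begin{equation}\label{first}
\frac d{dt}\int e=\int\Big(-\p_t\uu\cdot\ww+e\div\HH-\p_jH_i\,\p_i\uu\cdot\p_j\uu\Big).
\end{equation}
For any smooth function $\psi$, \eqref{transport} and \eqref{geo} give
\[
D_t(\bxi\cdot\nabla\psi)=\bxi\cdot\nabla D_t\psi-\p_jH_i(\xi_i\p_j\psi+\xi_j\p_i\psi),
\]
and therefore
\begin{equation}\label{second}
\frac d{dt}\int\bxi\cdot\nabla\psi=\int\Big(-(\div\bxi)D_t\psi
+(\bxi\cdot\nabla\psi)\div\HH-\p_jH_i(\xi_i\p_j\psi+\xi_j\p_i\psi)\Big).
\end{equation}
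This formula is linear and of first order in $\psi$. By density it holds in
$\mathcal D'(0,T)$ for all $\psi\in H^1(\O\times(0,T))$, and so for $\psi_\e$. The
function $\int\bxi\cdot\nabla\psi_\e=-\int\psi_\e\div\bxi$ is continuous on $[0,T]$,
hence absolutely continuous by \eqref{second}.

Subtract $\e^{-1}$ times \eqref{second} from \eqref{first}. The factor of
$-\p_jH_i$ becomes
\[
\p_i\uu\cdot\p_j\uu-\xi_i\,\qq\cdot\p_j\uu-\xi_j\,\qq\cdot\p_i\uu
=\GG_i\cdot\GG_j-|\qq|^2\xi_i\xi_j,
\]
and the last term drops out because $\xi_j\p_jH_i=0$. Inserting
$\p_t\uu=\ww-H_i\GG_i-(\HH\cdot\bxi)\qq$, we arrive at
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int\EE+\int|\ww|^2
={}&\int\ww\cdot\big(H_i\GG_i+(\div\bxi+\HH\cdot\bxi)\,\qq\big)\\
&+\int\big(\EE\div\HH-\p_jH_i\,\GG_i\cdot\GG_j\big).
\end{split}
\end{equation}
By \eqref{geo} and Young's inequality, the right side is at most
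$\frac12\int|\ww|^2+C\int(|\GG|^2+\eta^2\sigma^2+\EE)$. We conclude with
\eqref{square} and \eqref{weight}.
\end{proof}

\section{Estimates in the bulk regions}\label{sec bulk}

From now on the hypotheses of Theorem \ref{main} are in force, and we restore the
index $\e$. By \eqref{initial}, \eqref{gronwall} and Gr\"onwall's lemma,
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\int\EE_\e+\int_0^T\!\!\int|\ww_\e|^2\,dt\leq C .
\end{equation}
Choose $c_0\geq C_1$ so that the ball of radius $c_0$ about $0$ contains $\mm$ and
$\spt\p F$. For a unit vector $\mathbf a$, testing \eqref{GL} with
$(\mathbf a\cdot\uu_\e-c_0)^+\mathbf a$ shows that $\mathbf a\cdot\uu_\e\leq c_0$.
Thus
\begin{equation}\label{Linfty}
|\uu_\e|\leq c_0\qquad\text{in }\O\times(0,T).
\end{equation}

\begin{lemma}\label{lem rates}
The estimates \eqref{mainE}, \eqref{mainB} and \eqref{mainL1} hold.
\end{lemma}

\begin{proof}
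The first is contained in \eqref{apriori}. Since $0\leq\psi_\e\leq c_F$, the
definition \eqref{B} reduces to $B[\uu_\e|\Sigma]=2\int\beta$, where
\[
\beta=c_F\eta^+-\psi_\e\eta=|\psi_\e-c_F\1_{\O_t^+}|\,|\eta| .
\]
We have $\beta\in H^1(\O\times(0,T))$ and, by Lemma \ref{lem geo},
$D_t\beta=-\e\eta\,\qq_\e\cdot\ww_\e$. The first formula of \eqref{transport}
extends to $H^1$ functions, so \eqref{weight} yields
\[
\frac d{dt}\int\beta\leq C\int\beta+C\e\int\big(\EE_\e+|\ww_\e|^2\big).
\]
Now \eqref{mainB} follows from \eqref{initial}, \eqref{apriori} and Gr\"onwall's
lemma. For $r\leq\delta_0$, splitting $\O$ at $|\dd_\Sigma|=r$ gives
$\int|\psi_\e-c_F\1_{\O_t^+}|\leq Cr+r^{-1}\int\beta$. The choice
$r=\delta_0\e^{1/2}$ proves \eqref{mainL1}.
\end{proof}

\begin{corollary}\label{cor limit}
There are a subsequence $\e_k\downarrow0$ and a map $\uu$ such that, for every
$\delta>0$,
\begin{subequations}
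\begin{align}
\uu_{\e_k}&\rightharpoonup\uu
 &&\text{in }H^1\big(\{(x,t):|\dd_\Sigma|>\delta\}\big),\label{convxt}\\
\uu_{\e_k}(\cdot,t)&\rightharpoonup\uu(\cdot,t)
 &&\text{in }H^1\big(\{x:|\dd_\Sigma(x,t)|>\delta\}\big)
 \text{ for every }t\in[0,T].\label{convx}
\end{align}
\end{subequations}
The restrictions $\uu^\pm$ of $\uu$ to $\{\pm\dd_\Sigma>0\}$ satisfy
\eqref{mainreg}, and $\uu^\pm(\cdot,t)\in H^1(\O_t^\pm;\mm_\pm)$ for every $t$.
\end{corollary}

\begin{proof}
By \eqref{weight}, \eqref{apriori}, \eqref{Linfty} and
$D_t(\eta\uu_\e)=\eta\ww_\e$, the maps $\eta\uu_\e$ are bounded in
$C([0,T];H^1(\O))$ and in $H^1(0,T;L^2(\O))$. By the theorems of Rellich and
Arzel\`a--Ascoli, a subsequence converges in $C([0,T];L^2(\O))$. It then converges
weakly in $H^1(\O\times(0,T))$, and weakly in $H^1(\O)$ at every time. Dividing by
$\eta$ we obtain \eqref{convxt} and \eqref{convx}, the latter with strong
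convergence in $L^2$.

Fix $t$. From \eqref{mainL1} we get $\dd_F(\uu(\cdot,t))=c_F\1_{\O_t^+}$, so
$\uu^\pm(\cdot,t)$ takes values in $\mm_\pm$. Its derivatives are therefore tangent
to $\mm$, and
\[
\Pi(\uu_{\e_k})\nabla\uu_{\e_k}\rightharpoonup\Pi(\uu)\nabla\uu=\nabla\uu
\qquad\text{in }L^2\big(\{x:|\dd_\Sigma(x,t)|>\delta\}\big).
\]
By \eqref{square} and \eqref{apriori}, the left side is bounded in $L^2(\O)$,
uniformly in $k$ and $t$. Letting $\delta\downarrow0$ we get
$\int_{\O_t^\pm}|\nabla\uu^\pm|^2dx\leq C$. In the same way \eqref{convxt} and
\eqref{apriori} show that $D_t\uu^\pm$ is square integrable on
$\{\pm\dd_\Sigma>0\}$, and hence so is $\p_t\uu^\pm$.
\end{proof}

Note that \eqref{convx} also gives $\uu^-=\mathbf g$ on $\p\O$. The equation for
$\uu^\pm$ is supplied by the following known result; see Appendix \ref{appendix}.

\begin{prop}[Chen--Struwe \cite{CS}]\label{prop CS}
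Let $Q=U\times I$, where $U\subset\R^d$ is an open ball and $I$ is a bounded open
interval. Let $\uu_k$ be smooth solutions of \eqref{GL} in $Q$ with
$\e=\e_k\to0$. Suppose that $\uu_k\rightharpoonup\uu$ in $H^1(Q)$ and that
\[
\sup_k\,\sup_{t\in I}\int_Ue_k\,dx<\infty,\qquad
e_k:=\tfrac12|\nabla\uu_k|^2+\e_k^{-2}F(\uu_k).
\]
Then $\uu$ is a weak harmonic heat flow from $Q$ into $\mm$.
\end{prop}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Lemma \ref{lem rates} and Corollary \ref{cor limit} give
\eqref{mainE}--\eqref{mainL1}, \eqref{mainconv} and \eqref{mainreg}. By
\eqref{weight}, \eqref{apriori} and \eqref{convxt}, Proposition \ref{prop CS}
applies in every cylinder compactly contained in $\{\dd_\Sigma\neq0\}$. So
$\uu^\pm$ are weak harmonic heat flows, and only \eqref{mainpair} is left.

\begin{proof}[Proof of \eqref{mainpair}]
Fix $t\in(0,T)$ and omit it from the notation. Let $0<r<\delta_0$. For a.e.
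$p\in\Sigma_t$ we may integrate \eqref{speed} along the segment $p+\tau\nn(p)$,
$|\tau|\leq r$. Since $0\leq\rho\leq\dist_\mm$, this gives
\[
|\uu_\e(p+r\nn)-\uu_\e(p-r\nn)|\leq\dist_\mm+\int_{-r}^r\sqrt{8\EE_\e(p+\tau\nn)}\,d\tau .
\]
The Jacobian of $(p,\tau)\mapsto p+\tau\nn(p)$ is bounded away from zero for
$|\tau|\leq\delta_0$. Hence, by the Cauchy--Schwarz inequality and
\eqref{apriori},
\begin{equation}\label{chord}
\Big\|\big(|\uu_\e(\cdot+r\nn)-\uu_\e(\cdot-r\nn)|-\dist_\mm\big)^+\Big\|_{L^2(\Sigma_t)}^2
\leq Cr\int\EE_\e\leq Cr .
\end{equation}
Keep $r$ fixed and let $\e=\e_k\to0$. By \eqref{convx} and the compactness of the
trace operator, $\uu_{\e_k}(\cdot\pm r\nn)\to\uu^\pm(\cdot\pm r\nn)$ in
$L^2(\Sigma_t)$. Then let $r\downarrow0$. As $\uu^\pm\in H^1(\O_t^\pm;\mm_\pm)$,
the maps $\uu^\pm(\cdot\pm r\nn)$ converge in $L^2(\Sigma_t)$ to the traces of
$\uu^\pm$. So \eqref{chord} yields $|\uu^+-\uu^-|\leq\dist_\mm$ a.e. on $\Sigma_t$.
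The opposite inequality holds because the traces take values in $\mm_\pm$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop CS}}\label{appendix}

Nothing in this appendix is new. It is the argument of \cite{CS}, which combines
Struwe's monotonicity formula \cite{Str} with Schoen's choice of a blow-up point
\cite{Sch}. Let $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$, and let $Q_r(z)$ be the open
balls of the associated metric. The energy bound forces $\uu\in\mm$ a.e. After
passing to a subsequence, $e_k\,dx\,dt$ converges weakly-star to a finite measure
$\mu$ on $Q$, which we extend by zero. Let $S$ be the relatively closed set of
points of $Q$ having no neighborhood on which $\sup_ke_k$ is bounded.

\medskip
\emph{Step 1: The equation holds outside $S$.}
Differentiating \eqref{GL} gives
\[
(\p_t-\Delta)e_k+|\nabla^2\uu_k|^2
=-2\e_k^{-2}\p^2F(\uu_k)(\p_i\uu_k,\p_i\uu_k)-\e_k^{-4}|\p F(\uu_k)|^2 .
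\]
On $\{\dd_\mm\leq\delta_0\}$ we have $\p^2F\geq-C\dd_\mm$ and $|\p F|=2\dd_\mm$.
So where $\dd_\mm(\uu_k)\leq\delta_0$, the right side is at most
$C|\nabla\uu_k|^4$ by Young's inequality. At all other points
$\e_k^{-2}\leq Ce_k$. In both cases
\begin{equation}\label{bochner}
(\p_t-\Delta)e_k+|\nabla^2\uu_k|^2\leq Ce_k^2 .
\end{equation}
Testing with a cut-off function bounds $\nabla^2\uu_k$ in
$L^2_{loc}(Q\setminus S)$. Since $\uu_k\to\uu$ in $L^2$, interpolation gives
$\nabla\uu_k\to\nabla\uu$ in $L^2_{loc}(Q\setminus S)$. As $\Pi\,\p F=0$, we have
\[
\Pi(\uu_k)\p_t\uu_k-\p_i\big(\Pi(\uu_k)\p_i\uu_k\big)=-\p_i\big(\Pi(\uu_k)\big)\p_i\uu_k .
\]
In the limit this is \eqref{HMF} in $Q\setminus S$, because
$A(\uu)(\nabla\uu,\nabla\uu)=-\p_i(\Pi(\uu))\p_i\uu$.

\medskip
\emph{Step 2: Monotonicity.}
Fix $z_0=(x_0,t_0)\in Q$ and $\vartheta\in C_c^\infty(U;[0,1])$ with $\vartheta=1$
on a ball $B_{2R}(x_0)$. For $y\in B_R(x_0)$, $t_*\in\R$ and
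$0<\tau:=t_*-t\leq1$, put
\[
\varphi(x,t)=\vartheta^2(x)\,\tau^{1-d/2}\exp\big(-|x-y|^2/(4\tau)\big).
\]
We use $\p_te_k=\p_i(\p_t\uu_k\cdot\p_i\uu_k)-|\p_t\uu_k|^2$ and \eqref{stress}
with $X=\nabla\varphi$, and then Young's inequality:
\begin{align*}
\frac d{dt}\int_U\varphi e_k
&=\int_U\Big((\p_t\varphi+\Delta\varphi)e_k-\p_{ij}\varphi\,\p_i\uu_k\cdot\p_j\uu_k\Big)\\
&\qquad-\int_U\Big(\varphi|\p_t\uu_k|^2+2\p_i\varphi\,\p_t\uu_k\cdot\p_i\uu_k\Big)\\
&\leq\int_U\Big((\p_t\varphi+\Delta\varphi)e_k
+\Big(\frac{\p_i\varphi\,\p_j\varphi}{\varphi}-\p_{ij}\varphi\Big)\p_i\uu_k\cdot\p_j\uu_k\Big),
\end{align*}
where the quotient is read as $0$ if $\varphi=0$. In $B_{2R}(x_0)$ the last
integrand equals $\tau^{-1}\varphi\,(\frac12|\nabla\uu_k|^2-e_k)\leq0$. Outside this
ball $|x-y|\geq R$, so the coefficients are bounded. Hence
\begin{equation}\label{monotone}
\frac d{dt}\int_U\varphi e_k\leq C',
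\end{equation}
where $C'$ may depend on $z_0$, but not on $k$, $y$ or $t_*$.

\medskip
\emph{Step 3: There is $\theta=\theta(d,F)>0$ such that each $z_0\in S$ satisfies
$\mu(Q_r(z_0))>\theta r^d$ for arbitrarily small radii $r$.}
Along a subsequence there are $z_k'\to z_0$ and $r_k\to0$ with
$r_k^2e_k(z_k')\to\infty$. Let $z_k=(x_k,t_k)$ maximize
$(r_k-\|z-z_k'\|)^2e_k(z)$ over the closure of $Q_{r_k}(z_k')$, and put
$\lambda_k=e_k(z_k)^{-1/2}$. The maximum tends to infinity. So for large $k$ we have
$2\lambda_k\leq r_k-\|z_k-z_k'\|$, and therefore $e_k\leq4\lambda_k^{-2}$ on
$Q_{\lambda_k}(z_k)$. There \eqref{bochner} gives
$(\p_t-\Delta)e_k\leq C\lambda_k^{-2}e_k$, and the mean value inequality for the
heat equation yields
\[
\lambda_k^{-2}=e_k(z_k)\leq C\lambda_k^{-d-2}
\int_{t_k-\lambda_k^2}^{t_k}\int_{B_{\lambda_k}(x_k)}e_k\,dx\,dt .
\]
Take $(y,t_*)=(x_k,t_k+\lambda_k^2)$ in Step 2. Then
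$\int_U\varphi e_k\geq c_1=c_1(d,F)>0$ at some time in $(t_k-\lambda_k^2,t_k)$. Fix
a small $r>0$. By \eqref{monotone}, for large $k$ we have
$\int_U\varphi e_k\geq c_1-3C'r^2$ at all times in $(t_0-2r^2,t_0-r^2)$, and at
these times $r^2/2<\tau<3r^2$. We average over them and let $k\to\infty$:
\begin{align*}
c_1-3C'r^2&\leq C(d)\,r^{-d}\int_{\{|t-t_0|\leq2r^2\}}
 \exp\Big(-\frac{|x-x_0|^2}{12r^2}\Big)d\mu\\
&\leq C(d)\sum_{m\geq0}\exp(-m^2/12)\,r^{-d}\mu\big(Q_{(m+2)r}(z_0)\big).
\end{align*}
Suppose that $\mu(Q_s(z_0))\leq\theta s^d$ for all small $s$. Since $\mu$ is finite,
$\mu(Q_s(z_0))\leq\theta s^d+C''s^{d+1}$ for some $C''$ and all $s>0$. Letting
$r\downarrow0$ we get $c_1\leq C(d)\theta$, which is false for small $\theta$.

\medskip
\emph{Step 4: The set $S$ is removable.}
Let $\Phi\in C_c^\infty(Q;\R^n)$ and $\delta>0$. By Step 3, compactness and Vitali's
covering lemma, there are finitely many disjoint cylinders $Q_{r_m}(z_m)$ with
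$r_m<\delta$ and $\sum_mr_m^d\leq\mu(Q)/\theta$, such that the $Q_{3r_m}(z_m)$ cover
$S\cap\spt\Phi$. Choose $\gamma_m\in C_c^\infty(Q_{4r_m}(z_m);[0,1])$ with
$\gamma_m=1$ on $Q_{3r_m}(z_m)$ and $|\nabla\gamma_m|\leq C/r_m$, and put
$\gamma=\max_m\gamma_m$. Then $\|\nabla\gamma\|_{L^2}\leq C$, and $\spt\gamma$ has
Lebesgue measure at most $C\delta^2$. By Step 1 we may test \eqref{HMF} with the
Lipschitz map $(1-\gamma)\Phi$. This gives
\begin{multline*}
\Big|\int_Q\big(\p_t\uu\cdot\Phi+\p_i\uu\cdot\p_i\Phi
 -A(\uu)(\nabla\uu,\nabla\uu)\cdot\Phi\big)\Big|\\
\leq C\int_{Q\cap\spt\gamma}\big(|\p_t\uu|+|\nabla\uu|+|\nabla\uu|^2\big)
+C\|\nabla\uu\|_{L^2(Q\cap\spt\gamma)} .
\end{multline*}
The right side tends to zero with $\delta$, so \eqref{HMF} holds in $Q$. \qed

\begin{thebibliography}{99}

\bibitem{Bog} E.~B. Bogomol'nyi.
The stability of classical solutions.
\emph{Soviet J. Nuclear Phys.}, 24:449--454, 1976.

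\bibitem{BS} L.~Bronsard and B.~Stoth.
The singular limit of a vector-valued reaction-diffusion process.
\emph{Trans. Amer. Math. Soc.}, 350:4931--4953, 1998.

\bibitem{CS} Y.~Chen and M.~Struwe.
Existence and partial regularity results for the heat flow for harmonic maps.
\emph{Math. Z.}, 201:83--103, 1989.

\bibitem{dMS} P.~de Mottoni and M.~Schatzman.
Geometrical evolution of developed interfaces.
\emph{Trans. Amer. Math. Soc.}, 347:1533--1589, 1995.

\bibitem{DW} H.~Dong and W.~Wang.
Asymptotic limit of a vector-valued Allen--Cahn equation for phase transition
dynamics. arXiv:2508.18754, 2025.

\bibitem{ESS} L.~C. Evans, H.~M. Soner, and P.~E. Souganidis.
Phase transitions and generalized motion by mean curvature.
\emph{Comm. Pure Appl. Math.}, 45:1097--1123, 1992.

\bibitem{FLWZ} M.~Fei, F.~Lin, W.~Wang, and Z.~Zhang.
Matrix-valued Allen--Cahn equation and the Keller--Rubinstein--Sternberg problem.
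\emph{Invent. Math.}, 233:1--80, 2023.

\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon.
Convergence rates of the Allen--Cahn equation to mean curvature flow: a short
proof based on relative entropies.
\emph{SIAM J. Math. Anal.}, 52:6222--6233, 2020.

\bibitem{FM} J.~Fischer and A.~Marveggio.
Quantitative convergence of the vectorial Allen--Cahn equation towards multiphase
mean curvature flow.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 41, 2024.

\bibitem{Ilm} T.~Ilmanen.
Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature.
\emph{J. Differential Geom.}, 38:417--461, 1993.

\bibitem{LL} T.~Laux and Y.~Liu.
Nematic--isotropic phase transition in liquid crystals: a variational derivation
of effective geometric motions.
\emph{Arch. Ration. Mech. Anal.}, 241:1785--1814, 2021.

\bibitem{LPW} F.~Lin, X.-B. Pan, and C.~Wang.
Phase transition for potentials of high-dimensional wells.
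\emph{Comm. Pure Appl. Math.}, 65:833--888, 2012.

\bibitem{Liu} Y.~Liu.
Phase transition of parabolic Ginzburg--Landau equation with potentials of
high-dimensional wells.
\emph{Comm. Pure Appl. Math.}, 78:1199--1247, 2025.
We refer to the version arXiv:2207.12912.

\bibitem{MM} L.~Modica and S.~Mortola.
Un esempio di $\Gamma^-$-convergenza.
\emph{Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{RSK1} J.~Rubinstein, P.~Sternberg, and J.~B. Keller.
Fast reaction, slow diffusion, and curve shortening.
\emph{SIAM J. Appl. Math.}, 49:116--133, 1989.

\bibitem{RSK2} J.~Rubinstein, P.~Sternberg, and J.~B. Keller.
Reaction-diffusion processes and evolution to harmonic maps.
\emph{SIAM J. Appl. Math.}, 49:1722--1733, 1989.

\bibitem{Sch} R.~Schoen.
Analytic aspects of the harmonic map problem.
In \emph{Seminar on Nonlinear Partial Differential Equations}, pages 321--358.
Springer, New York, 1984.

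\bibitem{Str} M.~Struwe.
On the evolution of harmonic maps in higher dimensions.
\emph{J. Differential Geom.}, 28:485--502, 1988.

\bibitem{W1} X.~Wang.
The vector-valued Allen--Cahn equation with potentials of high-dimensional
double-wells under Robin boundary conditions. arXiv:2506.00392, 2025.

\bibitem{W2} X.~Wang.
The sharp-interface limit of the matrix-valued Allen--Cahn equation.
arXiv:2602.11485, 2026.

\end{thebibliography}

\end{document}
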